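\documentclass[11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cH}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cP}{\mathcal P}
\newcommand{\cE}{\mathcal E}
\newcommand{\cX}{\mathcal X}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
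\numberwithin{equation}{section}

\title{The odd torsion in the cohomology of $\Sp_6(\Z)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine in every degree the cohomology with $\Z[1/2]$ coefficients of the Siegel modular
group $\Sp_6(\Z)$, or equivalently of the stack $\cA_3$ of principally polarized abelian
threefolds. The torsion is a sum of cyclic groups of orders $3$, $5$, $7$ and $9$, and their
multiplicities are the coefficients of four explicit rational functions. With $2$ inverted, we
also prove that the cycle class map of $\cA_3$ is injective and that the cohomology of $\cA_3$
surjects onto that of $\cM_3$, and we give a presentation of the latter ring.
\end{abstract}

\maketitle

\section{Introduction}

The torsion in the cohomology of an arithmetic group of higher rank has been found in all degrees
in very few cases. Soul\'e treated $\SL_3(\Z)$ \cite{Soule}. After work of Lee and Weintraub
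\cite{LW}, Brownstein and Lee treated $\Sp_4(\Z)$, first at the odd primes and then at $2$
\cite{BL}, and Benson and Cohen treated the mapping class group of genus two \cite{BC}.
In genus three, the rational cohomology of $\cM_3$ is due to Looijenga \cite{Looijenga} and that
of $\Sp_6(\Z)$ to Hain \cite{Hain}. There are also results on Farrell cohomology, which computes
ordinary cohomology above the virtual cohomological dimension: see \cite{Busch} for $\Sp_6(\Z)$
at the prime $7$, and \cite{Xia} for $\cM_3$ at the prime $3$. Recently Bishop found the integral
Chow rings of $\cA_3$ and $\cM_3$ \cite{Bishop}. This supplies many cohomology classes, but leaves
open which of them are nonzero and which classes are not algebraic.

In this paper we determine all of the odd torsion in the cohomology of $\Sp_6(\Z)$.
The main case is the prime $3$, where the number of cyclic summands grows quadratically with the
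degree and the algebraic classes account for only part of it. We do not determine the
$2$-primary torsion.

\subsection{Main results}

Put $\Lambda=\Z[1/2]$.

\begin{maintheorem}\label{main groups}
For every $n\geq0$ we have
$$
H^n(\Sp_6(\Z);\Lambda)\cong\Lambda^{b(n)}\oplus\bigoplus_{q\in\{3,5,7,9\}}(\Z/q)^{m_q(n)},
$$
where $\sum b(n)z^n=1+z^2+z^4+2z^6$, and the series $N_q=\sum m_q(n)z^n$ are
$$
N_5=\frac{z^8}{1-z^2},\qquad
N_7=\frac{z^8}{1-z^2}+\frac{z^6}{1-z^6},\qquad
N_9=\frac{z^6}{1-z^2}+\frac{z^{12}}{1-z^6},
$$
$$
N_3=\frac{z^4+z^5+z^{10}}{1-z^4}+\frac{z^4(1+2z^5+z^6)}{(1-z^2)(1-z^4)}
+\frac{z^8(1+2z^2+2z^3-2z^4+z^7+z^8-z^9)}{(1-z^2)(1-z^4)(1-z^6)}.
$$
\end{maintheorem}

The numbers $b(n)$ are Hain's. The first values of $m_q(n)$ are tabulated in
Appendix \ref{table}.

Let $\lambda_1,\lambda_2,\lambda_3$ be the Chern classes of the Hodge bundle $\mathbb E$.
By \cite[Theorem 7.8]{Bishop}, the Chow ring of $\cM_3$ with coefficients in $\Lambda$ is
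\begin{equation}\label{R}
R=\frac{\Lambda[\lambda_1,\lambda_2,\lambda_3]}
{\bigl(63\lambda_1^2,\ 3(\lambda_1^2-2\lambda_2),\ \lambda_1(\lambda_2+10\lambda_1^2),\
7(\lambda_3+\lambda_1^3),\ \lambda_1(\lambda_3+\lambda_1\lambda_2+2\lambda_1^3)\bigr)}.
\end{equation}

\begin{maintheorem}\label{main maps}
The cycle class map $\CH^*(\cA_3)\otimes\Lambda\rightarrow H^{2*}(\cA_3;\Lambda)$ is injective.
The Torelli morphism induces a surjection from $H^*(\cA_3;\Lambda)$ onto
$$
H^*(\cM_3;\Lambda)=\frac{R[\xi,\omega]}
{(3\xi,\ \lambda_1\xi,\ \lambda_3\xi,\ \lambda_1\omega,\ \lambda_3\omega,\
\xi^2,\ \xi\omega,\ \omega^2)},
\qquad \deg\xi=5,\quad\deg\omega=6.
$$
\end{maintheorem}

\subsection{Outline of the proof}

As in \cite{Hain} and \cite{Bishop}, we divide $\cA_3$ into the Jacobians of plane quartics, the
hyperelliptic Jacobians, and two strata of products.

\textit{Step 1} (Section \ref{order three section}).
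The two strata of Jacobians have affine coarse spaces. In degrees above the dimension, their
$p$-torsion is therefore that of the stack of curves with a subgroup of order $p$. This is a
version of Brown's theorem on Farrell cohomology \cite[Chapter X]{Brown}. We describe this stack
for $p=3$.

\textit{Step 2} (Sections \ref{hyperelliptic section}--\ref{quartic section}).
In the remaining degrees we use a spectral sequence whose terms come from singular curves with
marked singular points. It is an equivariant form of Vassiliev's resolution of the discriminant
\cite{Vassiliev}. We work on the stack of reduced quartics, which keeps the terms small.

\textit{Step 3} (Sections \ref{test section}--\ref{M3 section}).
One differential and one residue map are left undetermined in degree six. We find both by using
the smoothings of four lines as a test family. The key fact is a congruence modulo $3$ between
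an integral over a six-dimensional torus and an integral over the two-dimensional torus fixed by
a rotation (Lemma \ref{test lemma}).

\textit{Step 4} (Sections \ref{product section}--\ref{final section}).
We attach the strata of products. The Euler classes of their normal bundles are not
zero-divisors modulo $3$. This lets us show that the Gysin sequences are short exact, and solve
the extension problems.

\subsection{Conventions}
All stacks are over $\mathbb C$. The cohomology of a quotient stack is equivariant singular
cohomology, so that $H^*(\cA_3)=H^*(\Sp_6(\Z))$. From now on, cohomology and Chow groups have
coefficients in $\Lambda$ unless others are shown. In particular, passing to a gerbe whose group
is a $2$-group does not change cohomology. A subscript $(p)$ denotes localization at $p$, and
$C_m$ is the cyclic group of order $m$. We write $H^*(BC_3)=\Lambda[u]/(3u)$ and
$H^*(BS_3)=\Lambda[d]/(3d)$, where $d$ restricts to $u^2$. The group $H^j(BS_3;\sgn)$ is $\Z/3$
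for $j\equiv2\pmod4$, and is zero otherwise.

\section{Background}

\subsection{The strata of $\cA_3$}

\begin{definition}
Let $\cH_g\subseteq\cM_g$ be the hyperelliptic locus, so that $\cH_2=\cM_2$, and let
$\cQ=\cM_3\setminus\cH_3$ be the stack of smooth plane quartics. We write
$$
\cA_3=\cA_3^{\mathrm{ind}}\sqcup\cA_{12}\sqcup\cA_{111},\qquad
\cA_{12}=\cA_1\times\cM_2,\qquad\cA_{111}=[\cA_1^3/S_3],
$$
for the stratification by the number of indecomposable factors. Let $t$ be the Hodge class of
$\cA_1$, and let $\lambda_1',\lambda_2'$ be those of $\cM_2$. Let $\alpha$ and $\alpha'$ be the
pushforwards of $1$ and $t$ along $\cA_1\times\cA_2\rightarrow\cA_3$, and let
$\beta=[\cA_{111}]$.
\end{definition}

By the Torelli theorem, $\cM_3$ and $\cA_3^{\mathrm{ind}}$ have the same coarse space, and the
automorphism group of the Jacobian of $C$ is $\Aut(C)$ or $\Aut(C)\times\{\pm1\}$. The Leray
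spectral sequences over the coarse space therefore give $H^*(\cA_3^{\mathrm{ind}})=H^*(\cM_3)$.

We will use the following known results.

\begin{proposition}\label{known}\leavevmode
\begin{enumerate}
\item The Euler class of the normal bundle of $\cA_{12}$ is $t^2+t\lambda_1'+\lambda_2'$.
The normal bundle of $\cA_{111}$ is $\bigoplus_{i<j}L_i^{-1}\otimes L_j^{-1}$, where the $L_i$ are
the Hodge bundles of the three factors.
\item We have $\CH^*(\cA_3^{\mathrm{ind}})=\CH^*(\cM_3)=R$, with $[\cH_3]=9\lambda_1$ on $\cM_3$.
Moreover,
\begin{align*}
\CH^*(\cA_{12})&=\Lambda[t,\lambda_1',\lambda_2']/(3t,5\lambda_1',{\lambda_1'}^2-12\lambda_2'),\\
\CH^*(\cA_{111})&=\Lambda[\lambda_1,\lambda_2,\lambda_3]/(3\lambda_1,3\lambda_2,9\lambda_3)
\oplus d\,\F_3[d,\lambda_3]\quad\text{additively}.
\end{align*}
\item On $\cA_3$ we have $63\lambda_3=0$.
\item In $H^*(\cA_3;\mathbb Q)$ we have $\lambda_2=\frac12\lambda_1^2$,
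$\alpha=\frac{21}2\lambda_1^2$, and $\beta=\frac{35}2\lambda_1^3\neq0$.
\end{enumerate}
\end{proposition}

\begin{proof}
For (1) and (2), see \cite[Lemma 2.2, Theorem 7.8, and Propositions 7.6, 8.2 and 9.7]{Bishop}.
Part (3) follows from \cite{EvdG}, and (4) is in \cite{vdG} and \cite{Hain}.
\end{proof}

\subsection{Patching}

The next lemma is a variant of the Euler class criterion of Atiyah and Bott \cite[\S1]{AB}.
The use of rational classes to deal with degree zero follows the argument for Chow groups in
\cite[\S8]{Bishop}.

\begin{lemma}\label{patching}
Let $i:Z\rightarrow X$ be a closed embedding of codimension $c$ of smooth connected quotient
stacks, with complement $U$. Let $e$ be the Euler class of the normal bundle. Suppose that
multiplication by $e$ is injective on $H^{>0}(Z)$, and that $[Z]\neq0$ in $H^*(X;\mathbb Q)$.
\begin{enumerate}
\item The sequences $0\rightarrow H^{n-2c}(Z)\rightarrow H^n(X)\rightarrow H^n(U)\rightarrow0$
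are exact.
\item If the cycle class maps of $Z$ and $U$ are injective, then so is that of $X$.
\item If $e$ is not a zero-divisor in $H^*(Z;\F_3)$, then every class of order $3$ on $U$ lifts
to a class of order $3$ on $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $i^*i_*w=ew$, the hypotheses make $i_*$ injective, which gives (1). A homologically trivial
cycle class on $X$ vanishes on $U$, so it is pushed forward from $Z$. By (1), it comes from a
homologically trivial class on $Z$. This gives (2).

For (3), choose any lift $a$ and write $3a=i_*w$. Then $ew$ vanishes modulo $3$, and hence so does
$w$. Thus $w=3w'$, and $a-i_*w'$ is the required lift.
\end{proof}

\subsection{The spectral sequence of a discriminant}

Let $f:D_1\rightarrow X$ be a finite representable morphism of smooth quotient stacks, and let
$U$ be the complement of its image. Let $D_k$ be the quotient by $S_k$ of the complement of the
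diagonals in the $k$-fold fiber power of $f$. Thus $D_0=X$, and each $D_k$ carries a sign local
system.

\begin{lemma}\label{spectral sequence}
Suppose that every $D_k$ is empty or smooth of pure dimension $\dim X-k$. Then there is a
spectral sequence converging to $H^*(U)$ whose $E_1$ page has $H^j(D_k;\sgn)$ in column $k$ and
total degree $k+j$. The differential $d_r$ lowers the column by $r$ and raises the total degree by
one. The column zero part of $H^*(U)$ is the image of $H^*(X)$. Moreover:
\begin{enumerate}
\item On column one, $d_1=f_*$.
\item Let $a,a'$ be classes of even degree on $D_1$, and use subscripts for the two pullbacks to
the double cover of $D_2$. Up to a unit,
$$
d_1(a_1a_2'-a_1'a_2)=(f_*a)a'-(f_*a')a.
$$
\item The spectral sequence is natural under smooth base change, algebraic or analytic.
Suppose that $X$ is the quotient of a polydisc by a finite group $G$, and that $f$ normalizes a
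union of $k$ coordinate hyperplanes. Then the edge map $H^n(U)\rightarrow H^{n-k}(BG;\sgn)$ is,
up to sign, integration over the torus $(S^1)^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\iota:U\rightarrow X$ be the inclusion. Exterior multiplication by the section $1$ gives a
complex of sheaves
$$
0\rightarrow \iota_!\Lambda\rightarrow\Lambda\rightarrow f_*\Lambda\rightarrow
\textstyle\bigwedge^2f_*\Lambda\rightarrow\cdots.
$$
It is exact, because its stalk at a point outside $U$ is the augmented cochain complex of a
simplex. If $f_k:D_k\rightarrow X$ is the projection, the natural map
$f_{k!}\sgn\rightarrow\bigwedge^kf_*\Lambda$ is an isomorphism on stalks. By Verdier duality,
$$
R\mathrm{Hom}(\iota_!\Lambda,\Lambda)=R\Gamma(U,\Lambda),\qquad
R\mathrm{Hom}(f_{k!}\sgn,\Lambda)=R\Gamma(D_k,\sgn)[-2k].
$$
This gives the spectral sequence, its naturality, and (1).

For (2), regard $a$ and $a'$ as morphisms from $f_*\Lambda$ to shifts of $\Lambda$. Then
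$a\otimes a'-a'\otimes a$ defines a morphism on $\bigwedge^2f_*\Lambda$. It corresponds to
$a_1a_2'-a_1'a_2$, because the fiber square of $f$ is transverse away from the diagonal.
Composing it with exterior multiplication by $1$ gives the formula.

In the situation of (3), our complex is the tensor product of the complexes of the $k$
hyperplanes, so the edge map is the iterated residue.
\end{proof}

\subsection{Curves with automorphisms}

\begin{definition}
For a substack $\cX$ of $\cM_g$ and an odd prime $p$, let $\cX^{[p]}$ be the stack of pairs
$(C,H)$, where $C$ lies in $\cX$ and $H\leq\Aut(C)$ has order $p$.
\end{definition}

For $g=2,3$, the Riemann--Hurwitz formula shows that $\cM_g^{[p]}$ is empty unless $p=3$ or
$p=2g+1$. The stack $\cH_g^{[2g+1]}$ is $BC_{4g+2}$, given by $y^2=x^{2g+1}+1$. The stack
$\cQ^{[7]}$ is $B(C_7\rtimes C_3)$, given by the Klein quartic. For these two curves of genus
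three, $C_7$ acts on $\mathbb E$ with weights $(1,2,3)$ and $(1,2,4)$, respectively.

\begin{lemma}\label{high degrees}
Let $\cX$ be one of $\cH_2$, $\cH_3$, $\cQ$. Then
$H^n(\cX)_{(p)}\rightarrow H^n(\cX^{[p]})_{(p)}$ is surjective for $n=\dim\cX$ and bijective for
$n>\dim\cX$.
\end{lemma}

\begin{proof}
Let $\cX'\subseteq\cX$ be the image of $\cX^{[p]}$, which is closed. Outside $\cX'$ the
stabilizers have order prime to $p$. Hence $H^n(\cX,\cX')_{(p)}$ is the cohomology of the
corresponding pair of coarse spaces. The coarse space of $\cX$ is affine, so this group is zero
for $n>\dim\cX$ by Artin vanishing.

It remains to show that $\cX^{[p]}\rightarrow\cX'$ is an isomorphism on $p$-local cohomology,
and we may check this over each point of the coarse space. Let $G$ be the automorphism group of
the corresponding curve. A subgroup $C_p\times C_p$ would force $p\mid 2g-2$ by Riemann--Hurwitz,
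so the Sylow $p$-subgroups of $G$ are cyclic. All subgroups $H$ of order $p$ are then conjugate,
and the map in question is $BN_G(H)\rightarrow BG$. Since $N_G(H)$ contains the normalizer of a
Sylow subgroup, this map is a $p$-local cohomology isomorphism by \cite{Swan}.
\end{proof}

\section{Genus-three curves with an automorphism of order three}\label{order three section}

By Riemann--Hurwitz, a cyclic triple cover of genus three is either a cover of $\mathbb P^1$ with
five branch points, or a cover of a genus-one curve with two branch points. We compute the
cohomology of both families.

\begin{definition}
Let $\cP\subseteq\cM_3^{[3]}$ be the component of covers of $\mathbb P^1$. Let
$\cE\rightarrow\cA_1$ be the universal elliptic curve, and put $Y=\cE\setminus\cE[3]$.
\end{definition}

\begin{proposition}\label{fixed loci}
We have $\cM_3^{[3]}=\cP\sqcup(Y\times BS_3)$. The curves in $\cP$ are plane quartics, and
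$H^*(\cP)=\Lambda[\lambda_1]/(9\lambda_1)$. The group $H^j(Y)$ is $\Lambda$ for $j=0,1,2$ and is
zero for $j>2$. If $Y_1(3)\subseteq\cE$ is the locus of points of exact order three, then the
residue map
$$
H^2(Y)\rightarrow H^1(Y_1(3))
$$
is an isomorphism.
\end{proposition}

\begin{proof}
Up to sign, the local monodromies of a cover in $\cP$ are $(1,1,1,1,2)$. The curve is therefore
$y^3=x^4+a_2x^2+a_3x+a_4$, and $\cP$ is the quotient of the space of squarefree polynomials of
this form by $\Gm$, acting with weights $3$ and $4$ on $x$ and $y$. This space is a classifying
space for the braid group on four strands, whose integral cohomology groups are $\Z,\Z,0,\Z/2$
\cite{Arnold}. Hence the discriminant, viewed as a map to $\mathbb C^*$, is an isomorphism on
cohomology with coefficients in $\Lambda$. It has weight $36$, so $H^*(\cP)=H^*(BC_{36})$.
The forms $dx/y$, $x\,dx/y^2$, $dx/y^2$ have weights $-1,-2,-5$. Their sum is prime to $3$, so
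$\lambda_1$ is a generator.

A cover of a genus-one curve $E$ branched at $P$ and $P'$ is obtained by taking a cube root of a
function with divisor $P-P'-3D$. It is determined by $x=[D]\in\Pic^0(E)$, which satisfies
$3x=P-P'\neq0$. Exchanging $P$ and $P'$ replaces $x$ by $-x$. Hence the involution of $E$ which
exchanges $P$ and $P'$ and acts by $-1$ on $\Pic^0(E)$ lifts to the cover, and its lifts invert
the deck group. The map sending the cover to $(\Pic^0(E),x)$ is thus a gerbe over $Y$ with group
$S_3$. This gerbe is trivial, since $S_3$ has no center and no outer automorphisms.

An automorphism of order three of an elliptic curve fixes only $3$-torsion points. Thus the
stabilizers of $Y$ are $2$-groups. Its coarse space is an affine surface, so $H^j(Y)=0$ for $j>2$.
The element $-1$ acts by $-1$ on the first cohomology of a punctured elliptic curve, so
$$
H^*(\cE\setminus0)=H^*(\cA_1)=\Lambda[t]/(3t).
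$$
The divisor $Y_1(3)\subseteq\cE\setminus0$ is cut out by the $3$-division polynomial, and
therefore has class $8t$. Also,
\begin{equation}\label{Gamma}
\pi_1(Y_1(3))=\Gamma_1(3)=\left\langle
\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)\right\rangle*C_3,
\end{equation}
so $H^1(Y_1(3))=\Lambda$. The remaining claims now follow from the Gysin sequence
$$
0\rightarrow H^1(Y)\rightarrow\Lambda\xrightarrow{8}\Z/3\rightarrow H^2(Y)\rightarrow
H^1(Y_1(3))\rightarrow0.
$$
\end{proof}

\begin{definition}
Write $\cH_3^{[3]}=Y^h\times BS_3$ and $Y^\circ=Y\setminus Y^h$, so that
$\cQ^{[3]}=\cP\sqcup(Y^\circ\times BS_3)$.
\end{definition}

The coarse space of $Y^\circ$ is finite over that of $\cQ$, so it is again an affine surface.
By the K\"unneth formula,
\begin{equation}\label{Kunneth}
H^n(Y^\circ\times BS_3)=H^{n-4}(Y^\circ;\F_3)\cdot d\qquad(4\leq n\leq7).
\end{equation}
In particular, Lemma \ref{high degrees} gives
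\begin{equation}\label{H7}
H^7(\cQ)_{(3)}=0.
\end{equation}

\section{Hyperelliptic curves}\label{hyperelliptic section}

We treat $\cH_2$ and $\cH_3$ together. The result for $\cH_2=\cM_2$ is contained in \cite{BC}.

Let $X=[\mathbb P^{2g+2}/\PGL_2]$ be the stack of divisors of degree $2g+2$ on $\mathbb P^1$.
The stack $\cH_g$ is a $C_2$-gerbe over the locus of reduced divisors. Put
$v=c_1(\mathcal O(-1))$, and let $b$ be the second Chern class of the adjoint representation, so
that $H^*(B\PGL_2)=\Lambda[b]$.

\begin{proposition}\label{hyperelliptic}
For $g=2,3$ there is a class $\eta$ of degree five such that
$$
H^*(\cH_g)=\frac{\Lambda[v,b]}{\bigl((2g+1)v,\ v^2-g(g+1)b\bigr)}\oplus\eta\,\F_3[b].
$$
The restriction $H^n(\cH_g)_{(3)}\rightarrow H^n(\cH_g^{[3]})_{(3)}$ is bijective for $n\geq2$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{spectral sequence} to the stack $D_1$ of divisors with a marked multiple
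point. Then $D_k$ is a $\mathbb P^{2g+2-2k}$-bundle over the stack of $k$-element subsets of
$\mathbb P^1$, so the hypothesis holds. We consider total degrees at most five.

Let $\rho$ be the first Chern class of the tangent line at the marked point. Then $\rho^2=-b$, and
in our range $H^*(D_1)$ is free over $\Lambda[v,b]$ on $1,\rho$. Inside the universal
$\mathbb P^1$ over $X$, the stack $D_1$ is the vanishing locus of a first jet, and has class
$(g\rho-v)((g+1)\rho-v)$. Since $\rho$ has degree two on the fibers,
$$
f_*1=-2(2g+1)v,\qquad f_*\rho=2v^2-2g(g+1)b.
$$
These form a regular sequence. Column two is spanned by $\rho_1-\rho_2$, which maps to their
Koszul syzygy. Since $D_3$ is a projective bundle over $BS_3$, column three contributes only
$\Z/3$, in total degree five. Column four occurs for $g=3$, and $D_4$ is then a gerbe with group
$C_2\times C_2$ over $B(C_2*C_3)$. The sign character is nontrivial on the free factor $C_2$, so
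the Mayer--Vietoris sequence gives $H^0(D_4;\sgn)=H^1(D_4;\sgn)=0$.

This proves the formula in degrees at most four, and shows that $H^5(\cH_g)$ has order $1$ or $3$.

The curves in $\cH_2^{[3]}$ and $\cH_3^{[3]}$ are
$$
y^2=x^6+ax^3+1,\qquad y^2=x(x^6+ax^3+1),\qquad a^2\neq4.
$$
In both cases the coarse space is $\mathbb C\setminus\{4\}$, with coordinate $a^2$. Each
stabilizer is an extension of a $2$-group by $C_3$, and contains an element inverting $C_3$.
Its cohomology is $\Lambda[b]/(3b)$, because $b$ restricts to $-u^2$ on $C_3$. The Leray spectral
sequence now gives
$$
H^*(\cH_g^{[3]})=H^*(S^1)\otimes\Lambda[b]/(3b).
$$
Together with Lemma \ref{high degrees}, this proves both claims at the prime $3$.

On $C_{2g+1}$ the class $b$ is nonzero, and hence so is $v$. Thus Lemma \ref{high degrees} also
gives the formula at the prime $2g+1$. At all other primes it gives vanishing in degrees above
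five.
\end{proof}

\section{Plane quartics}\label{quartic section}

We now compute the spectral sequence of Lemma \ref{spectral sequence} for $\cQ$ in total degrees
at most six.

\begin{definition}
Let $V$ be the standard representation of $\GL_3$. In this section, $X$ is the stack of reduced
plane quartics. It is open in $[(\Sym^4V^\vee\otimes\det V)/\GL_3]$, and its Hodge bundle is
$V^\vee$. Let $D_1\rightarrow X$ be the stack of reduced quartics with a marked singular point,
and let $\rho$ be the hyperplane class at that point.
\end{definition}

\begin{lemma}\label{configurations}
Each $D_k$ is empty or smooth of pure dimension $6-k$, and $D_k$ is empty for $k>6$. Moreover:
\begin{enumerate}
\item In degrees at most eight, $H^*(X)=\Lambda[\lambda_1,\lambda_2,\lambda_3]$, and $H^*(D_1)$ is
free over this ring on $1,\rho,\rho^2$.
\item In degrees at most four, $H^*(D_2;\sgn)$ has the basis $\rho_1-\rho_2$,
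$\lambda_1(\rho_1-\rho_2)$, $\rho_1^2-\rho_2^2$.
\item Each of $D_3$ and $D_4$ has two components. In degrees at most three, the only nonzero
cohomology group of each component with sign coefficients is $H^2=\Z/3$. For $D_3$, this group is
detected on any subgroup $C_3$ of a stabilizer which permutes the three points cyclically.
\item We have $H^*(D_5;\sgn)=0$ and $H^0(D_6;\sgn)=\Lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a reduced quartic. If three singular points of $F$ lie on a line $\ell$, then
B\'ezout's theorem gives $F=\ell C$, where the cubic $C$ meets $\ell$ transversally at those
points. Among five singular points, some three are collinear. Otherwise the conic through them
would be a component of $F$, and would equal the residual conic. Thus, for $k\geq3$, a set of $k$
singular points is one of the following:
\begin{itemize}
\item three or four points, no three collinear;
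\item the three points $\ell\cap C$, together with $k-3\leq3$ singular points of $C$.
\end{itemize}

Locally, $D_k$ is defined by $3k$ equations on the quartic and the $k$ points. For at most four
points with no three collinear, these are independent linear conditions on the quartic.
At a node, two of the three equations can be solved for the position of the point, and the
linearization of the remaining one is evaluation at the node. For a set of the second kind, all
the marked points are nodes, except possibly the point off $\ell$ when $k=4$. In each case the
resulting conditions on quartics are independent. This proves smoothness and the dimension
formula.

For $k=0,1,2$, and for three noncollinear points, the quartics singular at the given points form
vector spaces of dimensions $15,12,9,6$. The nonreduced ones contain a double line or are double
conics, and have codimension $7,5,3,3$, respectively. In the stated ranges we may therefore
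replace these stacks by the classifying spaces of the stabilizers of the points in $\GL_3$.
This gives (1). The double cover of $D_2$ has cohomology $\Lambda[\rho_1,\rho_2,\lambda_1]$ in
degrees at most four, and taking anti-invariants gives (2).

The stabilizer of three noncollinear points is $\Gm^3\rtimes S_3$. By Shapiro's lemma,
$$
H^*\bigl(S_3;H^2(B\Gm^3)\otimes\sgn\bigr)=H^*(S_2;\sgn)=0.
$$
So this component has the same cohomology with sign coefficients as $BS_3$ in degrees at most
three.

For three collinear points, with or without a fourth point, we normalize the restriction of $C$
to $\ell$. The remaining coefficients range over an affine space, and the stabilizer of the points
in $\PGL_3$ retracts onto $S_3\times\Gm$. These two loci are closed and of dimension $6-k$, so they
are components. Their cohomology with sign coefficients is $H^*(BS_3;\sgn)\otimes H^*(B\Gm)$.

A reduced quartic singular at four general points is an unordered pair of distinct conics in the
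pencil through them. The space of such pairs has the homotopy type of $\mathbb{RP}^2$, which is
acyclic over $\Lambda$. We obtain $H^*(BS_4;\sgn)=H^*(BS_3;\sgn)$. This proves (3).

For $k=5$ the quartic is $\ell mq$, where $\ell$ and $m$ are lines and $q$ is a conic. Given the
five points, $q$ ranges over a pencil with the member $\ell m$ removed. The stabilizer of the
points has order eight and contains a transposition, so the cohomology with sign coefficients
vanishes. For $k=6$ the quartic consists of four general lines. Hence $D_6=BS_4$, and $S_4$ acts
on the six nodes by even permutations.
\end{proof}

\begin{definition}
The stack of nodal quartics is open in $\overline{\cM}_3$. Near the curve of four general lines,
it is the quotient by $S_4$ of a polydisc whose six coordinates smooth the six nodes. Let $T^6$
be the torus on which all six coordinates have the same small absolute value. Let
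$$
\overline H=H^6(\cQ)/\langle\lambda_1^3,\lambda_1\lambda_2,\lambda_3\rangle.
$$
By Lemma \ref{spectral sequence}(3), the edge map to column six is
$\int_{T^6}:\overline H\rightarrow\Lambda$.
\end{definition}

\begin{proposition}\label{quartics}\leavevmode
\begin{enumerate}
\item In degrees at most four, $H^*(\cQ)$ is spanned by monomials in the $\lambda_i$.
\item The group $H^5(\cQ)$ has order $9$. The kernel of the edge map
$H^5(\cQ)\rightarrow H^2(D_3;\sgn)$ has order $3$.
\item The kernel of $\int_{T^6}:\overline H\rightarrow\Lambda$ is a subgroup of $(\Z/3)^2$.
If some value of $\int_{T^6}$ is prime to $3$, then this kernel has order at most $3$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \cite{DLFV}, in the form given in \cite[proof of Proposition 5.5]{Bishop},
$$
f_*1=9\lambda_1,\qquad f_*\rho=12s,\qquad
f_*\rho^2=12\lambda_1^3-34\lambda_1\lambda_2+28\lambda_3,
$$
where $s=\lambda_1^2-2\lambda_2$. Give $\lambda_i$ weight $i$. By Lemmas \ref{spectral sequence}
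and \ref{configurations}, columns $0,1,2$ agree in weights at most four with the Koszul complex of
these three elements. A class of weight $w$ in column $k$ has total degree $2w-k$.

At primes other than $3$, the three elements form a regular sequence. At $3$, the last one
eliminates $\lambda_3$, and we are left with the Koszul complex of $(9\lambda_1,3s)$ over
$\Z_{(3)}[\lambda_1,s]$. Its second homology is zero. Its first homology is the free
$\F_3[\lambda_1,s]$-module on the syzygy $(s,-3\lambda_1)$, which has weight three.

Thus, after taking homology of the Koszul complex, the groups outside column zero in total degrees
at most six are as follows:
$$
\begin{array}{c|cccc}
 & k=1 & k=3 & k=4 & k=6\\ \hline
\text{total degree }5 & \Z/3 & (\Z/3)^2 & 0 & 0\\
\text{total degree }6 & 0 & 0 & (\Z/3)^2 & \Lambda
\end{array}
$$
In addition, column one of the $E_2$ page contains $\Z/3$ in total degree seven.
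This proves (1) and the first claim of (3).

No further differential enters total degree five, and the only one that can leave it is $d_3$ from
column three to column zero. The $3$-primary part of its target is
$$
(\Z/9)\lambda_1^3\oplus(\Z/3)\lambda_1s.
$$
By \eqref{R}, the image of this group in $H^6(\cQ)$ is generated by $\lambda_1^3$. That image has
order $9$, as one sees by restricting to $\cP$. Hence $d_3$ has rank one, which proves (2).

The class of total degree seven in column one is a permanent cycle. By \eqref{H7}, it must be
killed by a differential from column four or column six. If some value of $\int_{T^6}$ is prime to
$3$, then all differentials leaving column six in total degree six vanish at $3$. The class is
then killed from column four, and the second claim of (3) follows.
\end{proof}

\section{Four lines as a test family}\label{test section}

To use Proposition \ref{quartics}(3), we need a class whose integral over $T^6$ is prime to $3$.
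We obtain one from the second cohomology of $Y$.

Let $C_3$ act on $T^{3m}=(S^1)^{3m}$ by permuting the factors in $m$ cycles of length three.
The fixed locus is a torus $T^m$, and its normal bundle has equivariant Euler class $\pm u^m$.
For an equivariant class $a$, the localization formula gives
\begin{equation}\label{localization}
u^m\int_{T^{3m}}a=\pm\int_{T^m}a\qquad\text{in }H^{>0}(BC_3).
\end{equation}

We apply this to a subgroup $C_3\leq S_4$ acting on $T^6$. It permutes the nodes in two cycles of
length three. The fixed torus $T^2$ maps to $Y^\circ$, since the quotient curves have genus one.
For $a\in H^6(\cQ)$, use \eqref{Kunneth} to write the restriction of $a$ to $Y^\circ\times BS_3$
as $\overline a\cdot d$, with $\overline a\in H^2(Y^\circ;\F_3)$.

\begin{lemma}\label{test lemma}
The map $\int_{T^2}:H^2(Y)\rightarrow\Lambda$ is an isomorphism. For $a\in H^6(\cQ)$, we have
$$
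\int_{T^6}a\equiv\pm\int_{T^2}\overline a\pmod3.
$$
\end{lemma}

\begin{proof}
The congruence is \eqref{localization} with $m=2$.

For the first claim, consider a curve in $T^2$, with quotient $E$ and branch points $P,P'$.
Its six vanishing cycles lie over two disjoint simple closed curves on $E$. The three nodes on the
invariant line give a curve $\sigma$ bounding a disc which contains $P$ and $P'$. The other three
nodes give a nonseparating curve $\nu$. The generators of $\pi_1(T^2)$ are products of three Dehn
twists, and they lift the Dehn twists about $\sigma$ and $\nu$.

The map $Y\rightarrow\cM_{1,2}=\cE\setminus0$ which forgets the cover is multiplication by three,
and it extends to an \'etale map $\cE\rightarrow\cE$. The twist about $\sigma$ is a meridian of the
zero section, so it lifts to a meridian of $\cE[3]$. The cover is connected over the complement of
the disc, so this is a meridian of the component $Y_1(3)$. The twist about $\nu$ is a primitive
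transvection. The group $\Gamma_1(3)$ has exactly one cusp of width one, so up to conjugation and
inversion this twist is the free generator in \eqref{Gamma}.

Hence $\int_{T^2}$ is the residue along $Y_1(3)$, followed by evaluation on that generator.
It is an isomorphism by Proposition \ref{fixed loci}.
\end{proof}

The Hodge bundle extends over the polydisc, so $\lambda_1$ integrates to zero over $T^2$.
On $Y\times BS_3$, the group $C_3$ acts on $\mathbb E$ by the regular representation.
Using \eqref{R} for $\lambda_3$, we conclude that
\begin{equation}\label{lambda on Y}
\lambda_1=0,\qquad\lambda_2=-d,\qquad\lambda_3=0\qquad\text{in }H^*(Y\times BS_3)_{(3)}.
\end{equation}

We also note that $\cM_3^{[3]}\rightarrow\cM_3$ is transverse to $\cH_3$. Indeed, $Y^h$ has
codimension one in $Y$, so $C_3$ acts trivially on the normal bundle of $\cH_3$. Restriction is
therefore compatible with the Gysin sequences of $\cH_3\subseteq\cM_3$ and
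$\cH_3^{[3]}\subseteq\cM_3^{[3]}$.

\begin{proposition}\label{degree six}
We have $\overline H\cong\Lambda\oplus\Z/3$. The residue map
$\overline H\rightarrow H^5(\cH_3)=\Z/3$ is an isomorphism on torsion. Its kernel is generated by
a class $a$ such that $\overline a$ is the restriction of a generator of $H^2(Y;\F_3)$.
\end{proposition}

\begin{proof}
Consider the exact sequence
$$
H^2(Y;\F_3)\rightarrow H^2(Y^\circ;\F_3)\rightarrow H^1(Y^h;\F_3)\rightarrow H^3(Y;\F_3)=0.
$$
The first map is injective by Lemma \ref{test lemma}, and the coarse space of $Y^h$ is
$\mathbb C\setminus\{4\}$. Thus $H^2(Y^\circ;\F_3)$ has dimension two, and $\int_{T^2}$ and the
residue along $Y^h$ are coordinates on it.

By \eqref{lambda on Y} and Lemma \ref{high degrees}, the map $a\mapsto\overline a$ is a surjection
$\overline H\rightarrow H^2(Y^\circ;\F_3)$. By Lemma \ref{test lemma}, some value of $\int_{T^6}$
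is therefore prime to $3$. Proposition \ref{quartics}(3) now shows that $\overline H$ has rank one
and torsion of order at most $3$. As it surjects onto $\F_3^2$, we must have
$\overline H\cong\Lambda\oplus\Z/3$, and a generator $a_0$ of the torsion has
$\overline a_0\neq0$.

Since $a_0$ is torsion, $\int_{T^6}a_0=0$, and so $\int_{T^2}\overline a_0=0$. The residue of
$\overline a_0$ along $Y^h$ is then nonzero. By Proposition \ref{hyperelliptic}, the residue of any
$a$ along $\cH_3$ is identified with the residue of $\overline a$ along $Y^h$. Both remaining
claims follow.
\end{proof}

\section{The cohomology ring of $\cM_3$}\label{M3 section}

We now combine $\cQ$ and $\cH_3$, beginning with the class of degree five.

\begin{proposition}\label{degree five}
We have $H^5(\cM_3)=\Z/3$, and a generator $\xi$ restricts to a generator of
$H^5(Y\times BS_3)$.
\end{proposition}

\begin{proof}
Since $H^3(\cH_3)=0$, the group $H^5(\cM_3)$ is the kernel of the residue
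$H^5(\cQ)\rightarrow H^4(\cH_3)$. By \eqref{lambda on Y}, the group $H^4(\cH_3)_{(3)}=\Z/3$ is
generated by $\lambda_2$. Its pushforward $9\lambda_1\lambda_2$ vanishes in $R_{(3)}$, so the
residue is surjective at $3$. Proposition \ref{quartics}(2) gives $H^5(\cM_3)=\Z/3$.

We claim that the image of $\xi$ in $H^2(D_3;\sgn)$ is nonzero. Let $\delta$ be the Bockstein from
$\F_3$ coefficients to $\Lambda$ coefficients. On $\cQ$, choose classes $\epsilon$ and $\zeta$ with
$\delta\epsilon=3\lambda_1$ and $\delta\zeta=s=\lambda_1^2-2\lambda_2$. The class
$\xi'=\delta(\epsilon\zeta)\in H^5(\cQ)$ reduces to $-\epsilon s$ modulo $3$.

The class $\epsilon$ is nonzero, because $3\lambda_1\neq0$ on $\cP$. The mapping class group of
genus three is perfect, so $\epsilon$ has nonzero residue along $\cH_3$. Since $s$ is nonzero
modulo $3$ on $\cH_3$, the class $\xi'$ has nonzero residue as well.

By Lemma \ref{configurations}(3), $H^2(D_3;\sgn)$ is detected on subgroups $C_3$ which cyclically
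permute the nodes of the two three-nodal quartics
$$
x^2y^2+y^2z^2+z^2x^2,\qquad z(x^3+y^3+z^3).
$$
The edge map is therefore computed by equivariant integration over the two corresponding tori
$T^3$. On each of them $s$ is pulled back from $BC_3$, and $\epsilon$ has degree one, so
$\epsilon s$ integrates to zero. Thus $\xi'$ generates the kernel of the edge map. As $\xi$ has
zero residue, it does not lie in this kernel, and the claim is proved.

So $\xi$ has nonzero integral over one of the two tori. By \eqref{localization}, it is nonzero on
$T^1\times BC_3$, and hence on $\cM_3^{[3]}$. The proposition follows because $H^5(\cP)=0$.
\end{proof}

\begin{theorem}\label{M3}
There is a class $\omega\in H^6(\cM_3)$ such that
$$
H^*(\cM_3)=R\oplus\xi\,\F_3[\lambda_2]\oplus\omega\,\Lambda[\lambda_2]/(3\lambda_2),
$$
and the ring structure is the one stated in Theorem \ref{main maps}.
\end{theorem}

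\begin{proof}
Put $r=\lambda_2+10\lambda_1^2$ and $c=2\lambda_3+5\lambda_1^3$. Localizing \eqref{R} gives
\begin{equation}\label{local R}
R_{(3)}=\frac{\Z_{(3)}[\lambda_1,r]}{(9\lambda_1^2,3r,\lambda_1r)},\qquad
R_{(7)}=\frac{\Z_{(7)}[\lambda_1,c]}{(7\lambda_1^2,7c,\lambda_1c)},
\end{equation}
and $R_{(p)}=\Z_{(p)}[\lambda_1]/(\lambda_1^2)$ for all other odd $p$.

On $\cP$, the class $\lambda_1$ is a generator and hence $r=0$. On $Y\times BS_3$ we have
$\lambda_1=0$ and $r=-d$. Similarly, $\lambda_1$ is a generator and $c=0$ on $\cH_3^{[7]}$, while
at the prime $7$ the class $c$ is a generator and $\lambda_1=0$ on $\cQ^{[7]}$. Thus $R$ injects
into $H^*(\cM_3)$ in codimension at least two. It also injects in codimension one, because
$H^1(\cQ)=0$ forces $[\cH_3]$ to have infinite order.

Propositions \ref{hyperelliptic} and \ref{quartics} show that $H^*(\cM_3)=R$ in degrees at most
four. Degree five is Proposition \ref{degree five}. By Proposition \ref{degree six},
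$H^6(\cM_3)$ is the direct sum of $R^3$ and a free module on one class $\omega$, and $\omega$
restricts to a generator of $H^6(Y\times BS_3)$. After subtracting an element of $R^3$, we may
assume that $\omega$ vanishes on $\cP$, and that it vanishes $7$-locally on $\cM_3^{[7]}$.

Now let $n\geq7$. For $p\geq5$, Proposition \ref{hyperelliptic} and Lemma \ref{high degrees} show
that $H^{n-2}(\cH_3)_{(p)}$ and $H^n(\cQ)_{(p)}$ consist of algebraic classes. Hence so does
$H^n(\cM_3)_{(p)}$. For $p=3$, compare the sequence
$$
H^{n-1}(\cQ)\rightarrow H^{n-2}(\cH_3)\rightarrow H^n(\cM_3)\rightarrow H^n(\cQ)\rightarrow
H^{n-1}(\cH_3)
$$
with the corresponding sequence for $\cM_3^{[3]}$. By the same two results, restriction is
$3$-locally surjective on the first term and bijective on the second, fourth and fifth.
The five lemma gives
$$
H^n(\cM_3)_{(3)}=H^n(\cP)\oplus H^n(Y\times BS_3).
$$
The first summand is spanned by a power of $\lambda_1$. The second is spanned by the classes $r^k$,
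$r^k\xi$ and $r^k\omega$ of degree $n$.

We have shown that classes of degree at least seven are detected on $\cM_3^{[3]}$ and
$\cM_3^{[7]}$. The stated relations hold there, by \eqref{lambda on Y}, the normalization of
$\omega$, and the vanishing of $H^{>2}(Y)$. The ring they define has the additive decomposition in
the statement, and the computations above show that it maps bijectively to $H^*(\cM_3)$.
\end{proof}

\section{The strata of products}\label{product section}

For each of the two remaining strata, we compute the cohomology and check the conditions on the
Euler class in Lemma \ref{patching}. We use that $BC_3\rightarrow\cA_1$ is an isomorphism on
cohomology, which follows from $\SL_2(\Z)=C_4*_{C_2}C_6$.

\begin{proposition}\label{A12}
The group $H^{>0}(\cA_{12})$ has one summand $\Z/5$ in each positive even degree. Its other
summands are copies of $\Z/3$, counted by the series
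$$
\frac{1+2z^5+z^6}{(1-z^2)(1-z^4)}-1.
$$
The cycle class map of $\cA_{12}$ is injective. The Euler class $e$ of its normal bundle acts
injectively on $H^{>0}(\cA_{12})$ and on $H^*(\cA_{12};\F_3)$.
\end{proposition}

\begin{proof}
Apply the K\"unneth formula to $BC_3\times\cM_2$, using Proposition \ref{hyperelliptic}. At $3$,
the tensor terms of positive degree and the Tor terms are counted by
$$
\frac{1+z^5}{(1-z^2)(1-z^4)}-1,\qquad\frac{z^5+z^6}{(1-z^2)(1-z^4)},
$$
respectively. At $5$, the first factor is acyclic. This gives the groups.

The quotient of a genus-two curve by $C_3$ or $C_5$ is rational, so $\lambda_2'$ is nonzero on both
groups. The Chow ring in Proposition \ref{known}(2) therefore injects into the tensor terms.
At $5$ we have $e=\lambda_2'$, which acts injectively in positive degrees. Finally,
$H^*(\cA_{12};\F_3)$ is a polynomial ring in $t$ over a ring containing $H^*(\cM_2;\F_3)$, and $e$
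is monic in $t$. So $e$ is not a zero-divisor modulo $3$. The group $H^{>0}(\cA_{12})_{(3)}$ is
killed by $3$, and hence injects into the cohomology modulo $3$.
\end{proof}

\begin{proposition}\label{A111}
The group $H^{>0}(\cA_{111})$ has one summand $\Z/9$ in each positive degree divisible by six.
Its other summands are copies of $\Z/3$, counted by the series
$$
\frac{z^2(1+2z^2+2z^3-2z^4+z^7+z^8-z^9)}{(1-z^2)(1-z^4)(1-z^6)}.
$$
The cycle class map of $\cA_{111}$ is injective. The Euler class $e$ of its normal bundle acts
injectively on $H^{>0}(\cA_{111})$ and on $H^*(\cA_{111};\F_3)$.
\end{proposition}

\begin{proof}
We may replace $\cA_{111}$ by $B(C_3\wr S_3)$. Its cohomology is the hypercohomology of $S_3$ with
coefficients in $K^{\otimes3}$, where $K$ is any free complex homotopy equivalent to the cochains
of $BC_3$; see \cite{Nakaoka}. We take $K=\Lambda\oplus\bigoplus_{k\geq1}K_k$, where $K_k$ is
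$\Lambda\xrightarrow{3}\Lambda$ in degrees $2k-1$ and $2k$.

We first bound the exponents. The summands of $K^{\otimes3}$ whose three factors are not all the
same have stabilizer of order at most two. Their contributions are killed by $3$. So is the
contribution of $\Lambda^{\otimes3}$ in positive degrees. As a complex of $S_3$-modules,
$K_k^{\otimes3}$ is
$$
\sgn\rightarrow\mathrm{Ind}_{S_2}^{S_3}\sgn\rightarrow\mathrm{Ind}_{S_2}^{S_3}\Lambda
\rightarrow\Lambda,
$$
ending in degree $6k$. The second term has no cohomology. The third has only invariants, and they
map to the last term by multiplication by $9$. The higher cohomology of the outer terms lies in
the distinct total degrees $6k-1+4j$ and $6k+4+4j$, for $j\geq0$. Hence all cyclic summands of
$H^{>0}(\cA_{111})$ have order $3$, except for at most one of order $9$ in each degree $6k$.

The wreath product contains a cyclic group $C_9$ acting on $\mathbb E$ with weights $1,4,7$.
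Both $\lambda_3$ and $e$ restrict to generators of $H^6(BC_9)$. Thus $\lambda_3^k$ has order $9$,
and $3H^{>0}(\cA_{111})$ is spanned by the classes $3\lambda_3^k$.

Modulo $3$ the differential of $K$ vanishes, so the Poincar\'e series of $H^*(\cA_{111};\F_3)$ is
$$
W=\frac{(1+z)(1+z^3)(1+z^5)}{(1-z^2)(1-z^4)(1-z^6)}
+\frac{(z^3+z^4)+z^3(z+z^2)}{(1-z^4)(1-z^6)}.
$$
Here the first term counts graded symmetric tensors. The second counts the higher cohomology of
$S_3$ on the lines spanned by $a\otimes a\otimes a$, for basis elements $a$ of even and of odd
degree. By the universal coefficient theorem, the summands $\Z/3$ are counted by
$\frac{z}{1+z}(W-1)-\frac{z^6}{1-z^6}$. This is the stated series.

By \cite[Proposition 3.1]{Quillen}, cohomology modulo $3$ is detected on two subgroups: the base
$C_3^3$, and the product $C_3\times C_3$ of the diagonal with the cyclic permutations. The class $e$
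restricts to them as
$$
-\prod_{i<j}(t_i+t_j),\qquad t(t^2-u^2).
$$
These are nonzero polynomials, so $e$ is not a zero-divisor modulo $3$. A homogeneous class of
positive degree killed by $e$ is therefore a multiple of some $3\lambda_3^k$. Restricting to $C_9$
shows that it is zero.

Finally, consider the Chow ring in Proposition \ref{known}(2). Polynomials in the $\lambda_i$
modulo $3$ are detected on $C_3^3$, where $d$ vanishes. The summand $d\,\F_3[d,\lambda_3]$ is
detected on $C_3\times C_3$, where $d=u^2$ and $\lambda_3=t(t^2-u^2)$. The remaining classes
$3\lambda_3^k$ are detected on $C_9$.
\end{proof}

\section{The cohomology of $\Sp_6(\Z)$}\label{final section}

Put $\mathcal U=\cA_3\setminus\cA_{111}$. Since $\cA_{111}$ has codimension three,
$H^4(\mathcal U)=H^4(\cA_3)$. So Proposition \ref{known}(4) shows that $\alpha$ is rationally
nonzero on $\mathcal U$, and that $\beta$ is rationally nonzero on $\cA_3$. By Propositions
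\ref{A12} and \ref{A111}, Lemma \ref{patching} applies to both $\cA_{12}\subseteq\mathcal U$ and
$\cA_{111}\subseteq\cA_3$. We obtain exact sequences
\begin{equation}\label{two sequences}
\begin{gathered}
0\rightarrow H^{n-4}(\cA_{12})\rightarrow H^n(\mathcal U)\rightarrow H^n(\cM_3)\rightarrow0,\\
0\rightarrow H^{n-6}(\cA_{111})\rightarrow H^n(\cA_3)\rightarrow H^n(\mathcal U)\rightarrow0.
\end{gathered}
\end{equation}

\begin{proof}[Proof of Theorem \ref{main maps}]
The presentation is Theorem \ref{M3}, and surjectivity follows from \eqref{two sequences}.
The cycle class maps of all three strata are injective. Applying Lemma \ref{patching}(2) twice
gives injectivity for $\cA_3$.
\end{proof}

It remains to solve the extension problems in \eqref{two sequences}.

\begin{proposition}\label{splitting}
For $n\geq7$ we have
$$
H^n(\cA_3)\cong H^n(\cM_3)\oplus H^{n-4}(\cA_{12})\oplus H^{n-6}(\cA_{111}).
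$$
\end{proposition}

\begin{proof}
All three groups are finite, and $3$ is the only prime which can divide the order of more than
one of them. We therefore localize at $3$. In $R_{(3)}$ we have $\lambda_3=-\lambda_1^3$. By Theorem
\ref{M3} and \eqref{local R}, the group $H^n(\cM_3)_{(3)}$ is a sum of copies of $\Z/3$ and, for
$n$ even, one copy of $\Z/9$ generated by $\lambda_3\lambda_1^{n/2-3}$. This class is killed by $9$
in $H^n(\cA_3)_{(3)}$ by Proposition \ref{known}(3). The other generators lift to classes of order
$3$ by Lemma \ref{patching}(3). Hence the first sequence splits.

It follows that $H^n(\mathcal U)_{(3)}$ is a sum of copies of $\Z/3$ and the same copy of $\Z/9$.
The same argument then splits the second sequence.
\end{proof}

\begin{proposition}\label{low degrees}
For $n=0,\dots,6$, the groups $H^n(\cA_3)$ are
$$
\Lambda,\quad0,\quad\Lambda,\quad0,\quad\Lambda\oplus(\Z/3)^2,\quad\Z/3,\quad
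\Lambda^2\oplus\Z/3\oplus\Z/63.
$$
\end{proposition}

\begin{proof}
For $n\leq3$ and $n=5$, the sequences \eqref{two sequences} give $H^n(\cA_3)=H^n(\cM_3)$.

The group $H^4(\cA_3)$ is generated by $\lambda_1^2,\lambda_2,\alpha$. Its quotient by
$\Lambda\alpha$ is $H^4(\cM_3)$, which has order $189$. By Proposition \ref{known}(4), its quotient
by torsion is $\Lambda\lambda_1^2$, in which $\Lambda\alpha$ has index $21$. The torsion therefore
has order $9$, and is generated by $\lambda_1^2-2\lambda_2$ and $21\lambda_1^2-2\alpha$. It injects
into $H^4(\cM_3)$, where both generators are killed by $3$. So it is $(\Z/3)^2$.

The group $H^6(\cA_3)$ is the direct sum of the free module on a lift of $\omega$ and the
submodule $A$ generated by $\lambda_1^3,\lambda_3,\lambda_1\alpha,\alpha',\beta$. The index of
$\Lambda\beta$ in $A$ is
$$
|R^3|\cdot|H^2(\cA_{12})|=441\cdot15.
$$
The quotient of $A$ by torsion is $\Lambda\lambda_1^3$, in which $\Lambda\beta$ has index $35$.
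The torsion therefore has order $189$. It contains $\lambda_3$, which has order $63$ both on
$\cA_3$ and on $\cM_3$. It also contains $\alpha'$, which has order $3$ and vanishes on $\cM_3$.
So it is $\Z/63\oplus\Z/3$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main groups}]
For $n\leq6$, the coefficients of the stated series agree with Proposition \ref{low degrees}.

For $n\geq7$, Theorem \ref{M3} and \eqref{local R} show that the numbers of summands $\Z/3$,
$\Z/7$ and $\Z/9$ in $H^n(\cM_3)$ are the coefficients of $z^n$ in
$$
\frac{z^4+z^5+z^{10}}{1-z^4},\qquad
\frac{z^8}{1-z^2}+\frac{z^6}{1-z^6},\qquad
\frac{z^6}{1-z^2},
$$
and that there are no other summands. By Proposition \ref{splitting}, we must add the groups of
Proposition \ref{A12} shifted by four, and those of Proposition \ref{A111} shifted by six.
This gives $N_3$, $N_5$, $N_7$ and $N_9$.
\end{proof}

\appendix

\section{The first cohomology groups}\label{table}

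The table lists the rank of $H^n(\Sp_6(\Z);\Z)$ and the number of its cyclic summands of each odd
prime power order.
$$
\begin{array}{c|ccccccccccccccc}
n      &0&1&2&3&4&5&6&7&8&9&10&11&12&13&14\\ \hline
b(n)   &1&0&1&0&1&0&2&0&0&0&0&0&0&0&0\\
m_3(n) &0&0&0&0&2&1&1&0&4&3&7&4&7&7&11\\
m_5(n) &0&0&0&0&0&0&0&0&1&0&1&0&1&0&1\\
m_7(n) &0&0&0&0&0&0&1&0&1&0&1&0&2&0&1\\
m_9(n) &0&0&0&0&0&0&1&0&1&0&1&0&2&0&1
\end{array}
$$

\begin{thebibliography}{99}

\bibitem{Arnold} V. I. Arnold, \emph{On some topological invariants of algebraic functions},
Trans. Moscow Math. Soc. \textbf{21} (1970).

\bibitem{AB} M. F. Atiyah and R. Bott, \emph{The Yang--Mills equations over Riemann surfaces},
Philos. Trans. Roy. Soc. London Ser. A \textbf{308} (1983).

\bibitem{BC} D. J. Benson and F. R. Cohen, \emph{Mapping class groups of low genus and their
cohomology}, Mem. Amer. Math. Soc. \textbf{90} (1991), no. 443.

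\bibitem{Bishop} E. Bishop, \emph{The integral Chow rings of $\mathcal A_3$ and $\mathcal M_3$},
arXiv:2611.06014.

\bibitem{Brown} K. S. Brown, \emph{Cohomology of groups}, Grad. Texts in Math. 87, Springer, 1982.

\bibitem{BL} A. Brownstein and R. Lee, \emph{Cohomology of the symplectic group $\Sp_4(\Z)$}.
I, \emph{The odd torsion case}, Trans. Amer. Math. Soc. \textbf{334} (1992);
II, \emph{Computations at the prime $2$}, Michigan Math. J. \textbf{41} (1994).

\bibitem{Busch} C. Busch, \emph{The Farrell cohomology of $\Sp(p-1,\Z)$}, Doc. Math. \textbf{7}
(2002).

\bibitem{DLFV} A. Di Lorenzo, D. Fulghesu and A. Vistoli, \emph{The integral Chow ring of the stack
of smooth non-hyperelliptic curves of genus three}, Trans. Amer. Math. Soc. \textbf{374} (2021).

\bibitem{EvdG} T. Ekedahl and G. van der Geer, \emph{The order of the top Chern class of the Hodge
bundle on the moduli space of abelian varieties}, Acta Math. \textbf{192} (2004).

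\bibitem{vdG} G. van der Geer, \emph{The Chow ring of the moduli space of abelian threefolds},
J. Algebraic Geom. \textbf{7} (1998).

\bibitem{Hain} R. Hain, \emph{The rational cohomology ring of the moduli space of abelian
$3$-folds}, Math. Res. Lett. \textbf{9} (2002).

\bibitem{LW} R. Lee and S. H. Weintraub, \emph{Cohomology of $\Sp_4(\Z)$ and related groups and
spaces}, Topology \textbf{24} (1985).

\bibitem{Looijenga} E. Looijenga, \emph{Cohomology of $\mathcal M_3$ and $\mathcal M_3^1$},
Contemp. Math. \textbf{150} (1993).

\bibitem{Nakaoka} M. Nakaoka, \emph{Homology of the infinite symmetric group}, Ann. of Math.
\textbf{73} (1961).

\bibitem{Quillen} D. Quillen, \emph{The Adams conjecture}, Topology \textbf{10} (1971).

\bibitem{Soule} C. Soul\'e, \emph{The cohomology of $\SL_3(\Z)$}, Topology \textbf{17} (1978).

\bibitem{Swan} R. G. Swan, \emph{The $p$-period of a finite group}, Illinois J. Math. \textbf{4}
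(1960).

\bibitem{Vassiliev} V. A. Vassiliev, \emph{How to calculate homology groups of spaces of
nonsingular algebraic projective hypersurfaces}, Proc. Steklov Inst. Math. \textbf{225} (1999).

\bibitem{Xia} Y. Xia, \emph{On the cohomology of $\Gamma_p$}, Trans. Amer. Math. Soc. \textbf{347}
(1995).

\end{thebibliography}

\end{document}
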